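\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vp}{\mathsf v}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A Stability Theorem for Zero-Sums of Bounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=(\Z/n\Z)\times(\Z/n\Z)$. The longest sequences over $G$ that avoid zero-sums up to a prescribed length are known, following the multiplicative reduction of Grynkiewicz and Liu and the solution of the prime case by Ebert and Grynkiewicz. For all large $n$, prime or composite, we describe the sequences that are $d$ terms shorter than these, where $d$ may be almost $n/2$. Suppose $|S|=2n-2+k$ and $S$ has no nontrivial zero-sum subsequence of length at most $2n-1-k-d$, where $k\in[d+2,n-1-d]$ and $d\leq(\frac12-\varepsilon)n$. Then all but at most $d$ terms of $S$ equal $ue_1$, $e_2$ or $e_1+e_2$, for some basis $(e_1,e_2)$ and some unit $u$. Neither the bound $d$ nor the hypothesis $k\geq d+2$ can be improved. For $k\leq n-2-2d$, we show that $u=1$ and characterize these sequences completely.
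\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Notation}
We follow the conventions of \cite{GL1}. Intervals $[x,y]$ consist of integers, and $C_n$ is a cyclic group of order $n$. A \textbf{basis} for $G=C_n\oplus C_n$ is a pair $(e_1,e_2)$ with $G=\langle e_1\rangle\oplus\langle e_2\rangle$. A sequence $S=g_1\bdot\ldots\bdot g_\ell\in\Fc(G)$ is a finite unordered list of elements of $G$. It has length $|S|=\ell$ and sum $\sigma(S)$, and $\vp_g(S)$ is the multiplicity of $g$. We write $g^{[j]}$ for $j$ copies of $g$, $T\mid S$ when $T$ is a subsequence of $S$, and $S\bdot T^{[-1]}$ for its complement. The sets $\Sigma(S)$, $\Sigma_{\leq\ell}(S)$ and $\Sigma_\ell(S)$ consist of the sums of the nontrivial subsequences of any length, of length at most $\ell$, and of length $\ell$, respectively.

\subsection*{Background}
The invariant $\mathsf s_{\leq\ell}(G)$ of Delorme, Ordaz and Quiroz \cite{DOQ} is the least length of $S$ that forces $0\in\Sigma_{\leq\ell}(S)$. It equals $\eta(G)$ for $\ell=\exp(G)$ and the Davenport constant $\mathsf D(G)$ for large $\ell$. If $H=C_a\oplus C_b$ with $a\mid b$, then $\mathsf D(H)=a+b-1$, and Wang and Zhao \cite{WZ} proved that
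\begin{equation}\label{WZ}
\mathsf s_{\leq\ell}(H)=\max\{\mathsf D(H),\,2\mathsf D(H)-\ell\}\quad\mbox{for }\ell\geq b.
\end{equation}

For $C_n\oplus C_n$, the inverse problem was first solved at the two ends of the range, where the answers are called Property B and Property C (see \cite{GGG,Reiher,Schmid}). Grynkiewicz, Wang and Zhao \cite{GWZ} treated part of the intermediate range. Grynkiewicz and Liu \cite{GL1} showed that the conjectured answer is multiplicative in $n$, and Ebert and Grynkiewicz \cite{EG} then proved it for primes. The outcome is the following theorem, which is carried over to all groups of rank two in \cite{GL2}.

\begin{theirtheorem}\label{thm-known}
Let $G=C_n\oplus C_n$, let $k\in[2,n-1]$, and let $S\in\Fc(G)$ satisfy $|S|=2n-2+k$ and $0\notin\Sigma_{\leq2n-1-k}(S)$. Then $S=(ue_1)^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$ for some basis $(e_1,e_2)$ and some $u$ coprime to $n$, with $u=1$ if $k\leq n-2$.
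\end{theirtheorem}

Theorem \ref{thm-known} concerns only sequences of exactly the maximal length. In cyclic groups, Savchev and Chen \cite{SC1,SC2} and Yuan \cite{Yuan} showed that the extremal structure persists far below the maximal length. Our main result does this for Theorem \ref{thm-known}. By \eqref{WZ}, the sequence $S$ below is $d$ terms shorter than the maximum.

\begin{theorem}\label{thm-main}
For every $\varepsilon>0$, there is an $n_0$ such that the following holds for all integers $n\geq n_0$. Let $G=C_n\oplus C_n$, let $d$ be an integer with $0\leq d\leq(\frac12-\varepsilon)n$, let $k\in[d+2,n-1-d]$, and let $S\in\Fc(G)$ satisfy
\begin{equation}\label{hyp}
|S|=2n-2+k\quad\mbox{and}\quad0\notin\Sigma_{\leq2n-1-k-d}(S).
\end{equation}
Then there are a basis $(e_1,e_2)$ and an integer $u\in[1,n-1]$ coprime to $n$ such that
$$S=(ue_1)^{[n-1-a]}\bdot e_2^{[n-1-b]}\bdot(e_1+e_2)^{[c]}\bdot T$$
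with
$$|T|+(u-1)(n-1-k-d)\leq d.$$
Moreover, $a,b\geq0$, $a+b\leq d+|T|$ and $|c-k|\leq d$.
\end{theorem}

For $d=0$, the conclusion is that of Theorem \ref{thm-known}. Our proof uses neither that theorem nor Property B. In the range corresponding to $k\in[2,n-2]$, we obtain a complete characterization.

\begin{corollary}\label{cor-iff}
Let $n$ be sufficiently large, let $d\geq0$ and $k\in[d+2,n-2-2d]$, and let $S\in\Fc(C_n\oplus C_n)$ have length $2n-2+k$. Then $0\notin\Sigma_{\leq2n-1-k-d}(S)$ if and only if $S=\prod^\bullet_i(x_ie_1+y_ie_2)$ for a basis $(e_1,e_2)$ and integers $x_i,y_i$ such that the following hold.
\begin{itemize}
\item[1.] $\sum_i\max\{x_i+y_i-1,0\}\leq k+d$.
\item[2.] If $(X,Y)$ is a nonempty subsum of the vectors $(x_i,y_i)\in\Z^2$ with $\min\{X,Y\}\leq0$, then $\max\{X,Y\}\in[1,n-1]$.
\end{itemize}
In this case, the basis can be chosen so that, in addition, at most $d$ terms of $S$ lie outside $\{e_1,e_2,e_1+e_2\}$.
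\end{corollary}

The case $k=n-1-d$ is a stability version of Property C.

\begin{corollary}\label{cor-eta}
Let $\varepsilon>0$, let $n$ be large in terms of $\varepsilon$, and let $S\in\Fc(C_n\oplus C_n)$ satisfy $0\notin\Sigma_{\leq n}(S)$ and $|S|=3n-3-d\geq(\frac52+\varepsilon)n$. Then all but at most $d$ terms of $S$ lie in $\{ue_1,e_2,e_1+e_2\}$, for some basis $(e_1,e_2)$ and some $u$ coprime to $n$.
\end{corollary}

To see that these results are sharp, consider
$$S_q=e_1^{[n-1]}\bdot e_2^{[n-1-2q]}\bdot(e_1+e_2)^{[k+q]}\bdot(e_2-e_1)^{[q]}.$$
A nontrivial zero-sum subsequence omits exactly $k-1$ of the terms from $e_2+\langle e_1\rangle$, so it has length at least $2n-k-\min\{q,k-1\}$.
\begin{itemize}
\item If $d<n/3$, then $S_d$ satisfies \eqref{hyp}, and any three elements of $G$ miss at least $d$ of its terms. So the bound $|T|\leq d$ is optimal.
\item If $k\in[2,\frac n2-1]$ and $d=k-1$, then $S_k$ satisfies \eqref{hyp}, but the conclusion of Theorem \ref{thm-main} fails. Indeed, $e_1$, $e_2-e_1$ and $e_1+e_2$ each occur more than $d$ times. If one of them is $u$ times the difference of the other two, then $2u\equiv\pm1\pmod n$, whence $(u-1)(n-1-k-d)\geq n-3>d$. So $k\geq d+2$ is needed.
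\item If $\gcd(u,n)=1$ and $(u-1)(n-1-k-d)\leq d$, then $(ue_1)^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$ satisfies \eqref{hyp}. For odd $n$, the choice $u=2$ shows that Corollary \ref{cor-iff} fails at $k=n-1-2d$.
\end{itemize}

Two restrictions remain. First, the proof uses compactness and gives no value for $n_0$. Second, the range for $k$ already forces $d<n/2$, and we do not know whether $\varepsilon$ can be dropped. The condition involving $\varepsilon$ is automatic unless $2n-1-k-d<(1+2\varepsilon)n$.

We associate to $S$ a measure on a lattice and a convex set without interior lattice points. This use of convex geometry, and in particular our treatment of lattice points on faces, follows Zakharov's work \cite{Zakharov} on the Erd\H os--Ginzburg--Ziv constant for large primes, which builds on Alon and Dubiner \cite{AD}. We then deform the measure into one with three atoms, and finally recover the exact bounds by counting.

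\section{Preparatory Lemmas}

We need the following results of Savchev and Chen. Item 1 is from \cite{SC1} (see also \cite{Yuan}), and Items 2 and 3 are from \cite{SC2}.

\begin{theirtheorem}\label{thm-SC}
Let $L\in\Fc(C_n)$.
\begin{itemize}
\item[1.] If $|L|>n/2$ and $0\notin\Sigma(L)$, then $L=\prod^\bullet_i(s_ie)$ for a generator $e$ and positive integers $s_i$ with $\sum s_i\leq n-1$.
\item[2.] If $|L|>3n/2-1$ and $0\notin\Sigma_n(L)$, then $L=\prod^\bullet_i(x_ie+g)$ for a generator $e$, an element $g$, and integers $x_i$ with $\sum_{x_i\geq1}x_i\leq n-1$ and $\sum_{x_i\leq0}(1-x_i)\leq n-1$.
\item[3.] If $\alpha$ positive integers have sum $s<2\alpha$, then at least $2\alpha-s$ of them equal $1$, and every integer in $[2\alpha-s,s]$ is a sum of at least $2\alpha-s$ of them.
\end{itemize}
\end{theirtheorem}

From now on, $G=C_n\oplus C_n$ and
$$m=n-1-k-d\geq0,$$
so that \eqref{hyp} forbids zero-sums of length at most $n+m$. A \textbf{frame} is a basis $(e_1,e_2)$ together with an integer $u\in[1,n-1]$ coprime to $n$. Given a frame, put
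$$f_1=ue_1,\qquad f_2=e_2,\qquad f_3=e_1+e_2.$$
We say that $g\in G$ has
\begin{itemize}
\item \textbf{type 1} with \textbf{weight} $s$ if $g+if_3+jf_2=sf_1$ for some $i,j\geq0$ with $i+j<s$, where we require $j=0$ if $u=1$;
\item \textbf{type 2} with weight $y-x$ if $g=xe_1+ye_2$ with $x\leq0<y$;
\item \textbf{type 3} with weight $x+u(y-1)$ if $g=xe_1+ye_2$ with $x,y\geq1$.
\end{itemize}
An element may have several types and weights. Only $f_i$ has type $i$ with weight $1$, and we always give $f_i$ this type and weight. Call $S$ \textbf{smooth} if, for some frame, its terms can be given types and weights $s(g)$ so that the total weights of types $1$, $2$ and $3$ are at most $n-1$, $n-1$ and $n-1-um$, respectively. If $|S|=2n-2+k$, then smoothness implies
\begin{equation}\label{excess}
\sum_{g\text{ a term of }S}(s(g)-1)\leq d-(u-1)m.
\end{equation}

Our first lemma, which holds for all $n$, converts approximate structure into exact structure.

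\begin{lemma}\label{lem-local}
Let $S=f_1^{[n-1-a]}\bdot f_2^{[n-1-b]}\bdot f_3^{[c]}\bdot T$ have length $2n-2+k$, where $T$ contains no $f_i$, $t=|T|<k$ and $u\leq c-b$. Suppose $S$ has no nontrivial zero-sum subsequence of length at most $n+m$ with at most $n$ terms from $\{f_2,f_3\}$. Put $\Delta=k-t+m$ if $u=1$, and $\Delta=k-t$ otherwise. Call a term \emph{light} if it has a type with weight at most $\Delta$. If fewer than $\frac n2-d$ terms of $T$ are not light, then $S$ is smooth.
\end{lemma}

\begin{proof}
We have $a,b\geq0$ and $c=a+b+k-t\leq n-1$. Put $c_1=a$, $c_2=b$ and $c_3=n-1-c-um$, so that
\begin{equation}\label{capacity}
c_1+c_2+c_3=d+t-(u-1)m.
\end{equation}
Let $U\mid T$ have sum $Xe_1+Ye_2$ with $Y\in[0,n]$, where $Y=0$ if $U$ is trivial. Considering $U\bdot f_3^{[i]}\bdot f_2^{[n-Y-i]}\bdot f_1^{[j]}$ shows that
\begin{equation}\label{avoid}
X+i+uj\not\equiv0\pmod n\quad\mbox{for all $i\in I$ and $j\in J$},
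\end{equation}
where
\begin{align*}
I&=[\max\{0,b+1-Y\},\,\min\{c,n-Y\}],\\
J&=[0,\,\min\{n-1-a,m+Y-|U|\}].
\end{align*}
For trivial $U$, the numbers $i+uj$ fill $[b+1,c+u\max J]$, as $u\leq c-b$. Hence $c+u\max J\leq n-1$. Since $c>a$, this forces $\max J=m$, and so $c_3\geq0$.

\subsection*{Claim A} Every term $g$ of $T$ has some type $i$ with weight at most $c_i$.

Take $U=g$ with $Y\in[1,n]$, and put $q=n-Y$. By \eqref{avoid}, we have $|I|+|J|\leq n$. If $q\leq\min\{c,n-1-b\}$, then $I=[0,q]$, which forces $J=[0,n-1-a]$. Thus the $q+1$ distinct elements $g+if_3+(q-i)f_2$ all have the form $sf_1$ with $s\in[1,a]$. The largest such $s$ exceeds $q$, and it occurs for $i=q$ if $u=1$. So $g$ has type $1$ with weight at most $a$.

Otherwise, $|I|\geq c-b\geq\max\{u,a+1\}$. Then $J=[0,m+Y-1]$, and the numbers $i+uj$ form an interval. So some $x\equiv X\pmod n$ satisfies
$$x+\max\{0,b+1-Y\}\geq1\quad\mbox{and}\quad x+\min\{c,q\}+u(m+Y-1)\leq n-1.$$
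If $x\leq0$, the first inequality gives $Y-x\leq b$. If $x\geq1$, the second forces $c<q$ and gives $x+u(Y-1)\leq c_3$. This proves Claim A.

\subsection*{Claim B} If all terms of $U\mid T$ have the same type $l$, and their total weight $s$ is at most $c_l+\Delta$, then $s\leq c_l$.

Assume that $s>c_l$. Suppose first that $l=1$ and $u\geq2$. Then $s\leq c-b\leq\min\{c,n-1-b\}$. So we can adjoin copies of $f_2$ and $f_3$ to $U$ to obtain a subsequence with sum $sf_1$ and length at most $s$. Adjoining $f_1^{[n-s]}$ gives a forbidden zero-sum.

If $l=1$ and $u=1$, then $\sigma(U)=Xe_1-Qe_2$ with $X\geq|U|$, $Q\geq0$ and $X+Q=s\leq c-b+m\leq n-1-b$. For $i=\min\{Q,c\}$, we have $X+i>a$. Thus $U\bdot f_3^{[i]}\bdot f_2^{[Q-i]}\bdot f_1^{[n-X-i]}$ is a zero-sum subsequence of length at most $n+Q-i\leq n+m$, which is forbidden.

If $l=2$, then $\sigma(U)=-Qe_1+Ye_2$ with $Y\geq|U|$, $Q\geq0$ and $Y+Q=s$. We argue in the same way with $U\bdot f_3^{[i]}\bdot f_1^{[Q-i]}\bdot f_2^{[n-Y-i]}$, noting that $i=\min\{Q,c\}=Q$ when $u\geq2$.

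If $l=3$, let $X$ and $Y$ be the sums of the coordinates of the terms of $U$, and put $r=Y-|U|$. Then $Y\leq s=X+ur\leq n-1-a-b$. Let $j'\geq0$ be minimal with $i:=n-s-uj'\leq c$, and put $j=r+j'$. Then $X+i+uj=n$ and $i\leq n-Y$, while $j'\leq m$ because $s>c_3$. If $j'=0$, then $i>a+b$ and $j\leq n-1-i$. If $j'>0$, then $c\leq n-2$, $i\geq c-u+1>b$ and $uj\leq n-2-c+u\leq u(n-1-c)$. In both cases $i\in I$ and $j\in J$, contrary to \eqref{avoid}. This proves Claim B.

\smallskip

Give each light term a type with weight at most $\Delta$. Adjoining these terms one at a time, we see from Claim B that those of type $l$ have total weight at most $c_l$. It remains to show that the number $h$ of other terms is zero. If $g$ is such a term, then Claim A allows us to start this process with $g$. Since every term of $T$ has weight at least $2$, \eqref{capacity} gives
$$\Delta+1+2(t-h)\leq d+t-(u-1)m.$$
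As $\Delta+(u-1)m\geq k-t+m$, we obtain $2h\geq k+m+1-d=n-2d$, contrary to hypothesis.
\end{proof}

The next lemma lets us simplify a long sequence lying in a single coset.

\begin{lemma}\label{lem-split}
Let $L=\prod^\bullet_i(x_ie_1+e_2)$ with $|L|\geq3n/2$, and suppose $s_2=\sum_{x_i\leq0}(1-x_i)$ and $s_3=\sum_{x_i\geq1}x_i$ are at most $n-1$. Then $f_2$ and $f_3$ each occur more than $2|L|-3n$ times in $L$. Moreover, every subsequence of $f_2^{[s_2]}\bdot f_3^{[s_3]}$ of length at most $n$ has the same length and sum as some subsequence of $L$.
\end{lemma}

\begin{proof}
Let $\alpha_l$ be the number of summands in $s_l$, and put $p_l=2\alpha_l-s_l$. Then $p_l\geq2|L|-3n+3$ and $p_2+p_3\geq n$. By Theorem \ref{thm-SC}.3, $f_l$ occurs at least $p_l$ times. Consider $f_2^{[j]}\bdot f_3^{[i]}$ with $i+j\leq n$. If $j\leq p_2$ and $i\leq p_3$, there is nothing to prove. By the symmetry $x\mapsto1-x$, we may therefore assume $i>p_3$. By Theorem \ref{thm-SC}.3, some $h\in[p_3,i]$ of the positive coefficients have sum $i$. Take these terms together with $i+j-h\leq n-p_3\leq p_2$ copies of $f_2$.
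\end{proof}

The following growth estimate combines an averaging argument of Olson \cite{Olson} with Macaulay's theorem, which was applied to sumsets by Eliahou and Mazumdar \cite{EM}.

\begin{lemma}\label{lem-growth}
Let $\theta>0$. If every proper subgroup of $G$ misses at least $\theta n$ terms of $R\in\Fc(G)$, then $|\Sigma(R)\cup\{0\}|\geq\min\{\frac1{200},\frac{\theta^2}{169}\}n^2$.
\end{lemma}

\begin{proof}
Let $A$ be a generating set containing $0$, and let $jA$ be its $j$-fold sumset. We first show that $|jA|\geq j^2/2$ for $j\leq n/4$. Filter $\mathbb Q[G]$ by the spans of the sets $iA$. The associated graded algebra is generated in degree one and has Hilbert function $h_i=|iA\setminus(i-1)A|$. If $h_i>i$ for all $i\in[1,j]$, we are done. If $h_i\leq i$ for some $i\in[1,j]$, then Macaulay's theorem \cite[Theorem 4.2.10]{BH} gives $h_{i'}\leq h_i\leq n/4$ for all $i'\geq i$. Since $\mathsf D(G)=2n-1$, we have $(2n-2)A=G$, and thus $|jA|\geq n^2/2$.

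Now select terms of $R$ one at a time, and let $X$ be their set of subsums, including $0$. Suppose fewer than $\theta n$ terms have been selected and $|X|\leq n^2/200$. The remaining terms, together with $0$, form a generating set $A$. For $j=\lceil2\sqrt{|X|}\rceil\leq3\sqrt{|X|}\leq n/4$, we have $|jA|\geq2|X|$. By averaging, $|(X+h)\setminus X|\geq|X|/2$ for some $h\in jA$. This quantity is subadditive in $h$, so $|(X+g)\setminus X|\geq\sqrt{|X|}/6$ for some $g\in A$. Selecting $g$ increases $\sqrt{|X|}$ by at least $1/13$, and the lemma follows.
\end{proof}

By a \emph{measure} we mean a finite nonnegative measure $w$ on $\Z^\rho$. We write $|w|$ for its mass, $[v]$ for the unit mass at $v$, and $\sigma(w)=\sum_vw(v)v$ when this converges absolutely. Define the convex sets
$$K_s(w)=\{\sigma(\nu):\;0\leq\nu\leq w,\ |\nu|\leq s\}.$$
Write $w'\preceq w$ if $\int\psi\,dw'\leq\int\psi\,dw$ for every convex function $\psi\geq0$ on $\R^\rho$ with $\psi(0)=0$. If $w$ has finite first moment, then $K_s(w)$ is compact, and the maximum of a linear form $\xi$ on it is $\inf_{r\geq0}\big(sr+\int\max\{\xi-r,0\}\,dw\big)$. Hence $w'\preceq w$ then implies $K_s(w')\subseteq K_s(w)$ for all $s$.

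We will use the classical fact (see \cite{Rab}) that a lattice polygon without interior lattice points is either a triangle or lies between two adjacent parallel lattice lines. In particular, it has at most four vertices.

\begin{lemma}\label{lem-reduce}
Let $w$ be a measure on $\Z^2$ with finite first moment and $0\notin\conv(\supp(w))$. Put $P=\conv(\supp(w)\cup\{0\})$, and let $M\subseteq\Z^2\setminus\{0\}$ contain $\supp(w)$ and all interior lattice points of $P$. Then there is a measure $w'\preceq w$ on $M\cap P$, with $|w'|=|w|$ and at most three atoms, such that $\supp(w')\cup\{0\}$ is the vertex set of its convex hull and this hull contains no other point of $M$.
\end{lemma}

\begin{proof}
The measures $w'\preceq w$ on $M\cap P$ of mass $|w|$ have bounded first moments. By Fatou's lemma, they form a compact set under pointwise convergence, and one of them minimizes the integral of the strictly convex function $\sqrt{1+\|v\|^2}-1$.

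Suppose some $p\in M$ equals $\sum\alpha_iv_i$ with $v_i\in\supp(w')\setminus\{p\}$, $\alpha_i>0$ and $\sum\alpha_i\leq1$. Moving a small mass $\eta\alpha_i$ from each $v_i$ to $p$ gives a measure $w''\preceq w'$ with a smaller integral, which is impossible. This proves the assertions about the convex hull. It follows that the hull has no interior lattice point, and so there are at most four vertices.
\end{proof}

\section{The Main Proof}

We show that, for large $n$, every sequence satisfying the hypotheses of Theorem \ref{thm-main} is smooth. Assume this fails for some $\varepsilon$, and take counterexamples $(n,k,d,S)$ with $n\to\infty$. Fix a nonprincipal ultrafilter on their index set. All limits are taken along it, and a statement is said to hold when it holds on a set in the ultrafilter. Objects depend on the index unless they are called \emph{fixed}. Let $\kappa$, $\delta$ and $\mu$ be the limits of $k/n$, $d/n$ and $m/n$. Then
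$$\kappa+\delta+\mu=1,\qquad\delta\leq\kappa,\qquad\delta<\tfrac12.$$

A \emph{character} is a homomorphism $\xi:G\to\Z/n\Z$, whose values we represent by integers of least absolute value. Call $\xi$ \emph{tight} if, for every fixed $\eta>0$, there is a fixed $r$ such that $|\xi(g)|\leq r$ for all but $\eta n$ terms of $S$. The tight characters form a group $\Lambda$. A tuple $\varphi=(\xi_1,\ldots,\xi_\rho)$ of tight characters defines a fixed measure $w$ on $\Z^\rho$ of mass $2+\kappa$ by
$$w(v)=\lim\tfrac1n\,\#\{\mbox{terms $g$ of $S$ with }\varphi(g)=v\}.$$

\begin{proposition}\label{prop-lattice}
Every proper subgroup of $G$ misses at least $n/2$ terms of $S$, and $\Lambda\cong\Z^\rho$ with $\rho\leq2$. If $\varphi$ is a basis of $\Lambda$, then the kernel of every nonzero integral linear form has $w$-mass at most $1$. If $\rho=2$, then $\ker\varphi$ has bounded order.
\end{proposition}

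\begin{proof}
A proper subgroup $H$ has $\mathsf D(H)\leq\frac32n-1$. By \eqref{WZ}, it contains at most $\max\{\frac32n,2n-m\}-2$ terms of $S$. The first assertion follows, since $k+m\geq n/2$. Consequently, a nonzero $\xi\in\Lambda$ takes some fixed nonzero value. So $\Lambda$ is torsion-free, and $|\ker\xi|=O(n)$. By \eqref{WZ}, $\ker\xi$ contains at most $n+O(\sqrt n)$ terms of $S$, which gives the bound on the mass.

Let $\varphi$ consist of $\rho$ independent tight characters. Then $\supp(w)$ spans $\R^\rho$, by what we just proved. Thus $\varphi(G)$ has bounded index in $(\Z/n\Z)^\rho$. This gives $\rho\leq2$, with $\ker\varphi$ bounded if $\rho=2$. If $\rho$ is maximal, then every element of $\Lambda$ is given by a rational linear form that is integral on $\supp(w)$. These forms constitute a lattice, so $\Lambda\cong\Z^\rho$.
\end{proof}

From now on, $\varphi$ is a basis of $\Lambda$ and $K=K_{1+\mu}(w)$. Note that $K$ contains $0$ and has nonempty interior. The Fourier step in the next proof is Bogolyubov's argument.

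\begin{proposition}\label{prop-hollow}
Let $U\mid S$ with $|U|=o(n)$, and let $z=\lim\varphi(\sigma(U))/n$. Then the interior of $z+K$ contains no point of $\Z^\rho$. In particular, $K$ has no interior lattice point, and $\rho\neq0$.
\end{proposition}

\begin{proof}
Suppose $p$ is interior to $K$ and $p+z\in\Z^\rho$. Fix a finite set $F$ and a number $\lambda<1+\mu$ such that $p$ is interior to $K_\lambda(w|_F)$ and $w(\Z^\rho\setminus F)<1/10$. Let $S_F$ consist of the terms $g$ of $S\bdot U^{[-1]}$ with $\varphi(g)\in F$. Fix a small $\eta>0$.

Form disjoint subsequences $R_1,R_2,R_3$ of $S_F$ at random, putting each term independently into each $R_i$ with probability $\eta$. Consider the $O(n^3)$ subsequences of $S_F$ defined by a condition $|\xi(g)|\geq r$ or $\varphi(g)=v$. By Hoeffding's inequality, we may assume that each $R_i$ contains the proportion $\eta$ of each of them, up to $o(n)$ terms. Proposition \ref{prop-lattice} and Lemma \ref{lem-growth} then give a fixed $\gamma>0$ such that each set $X_i=\Sigma(R_i)\cup\{0\}$ has at least $\gamma n^2$ elements. Call a term \emph{unused} if it lies outside $U\bdot R_1\bdot R_2\bdot R_3$. Put $\beta=\gamma^3/4$ and $\widehat X(\xi)=n^{-2}\sum_{x\in X}e^{-2\pi i\xi(x)/n}$.

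Suppose $|\widehat X_1(\xi)|\geq\beta$ for some $\xi\notin\Lambda$. Since $\varphi$ is tight and $\xi$ is not, there are fixed $\theta,r_0>0$ and some $r\to\infty$ such that at least $\theta n$ unused terms $g$ have $\|\varphi(g)\|\leq r_0$ and $|\xi(g)|\geq r$. Adjoin such terms to $R_1$ one at a time. As long as $X_1$ has gained fewer than $\beta n^2/2$ elements, we have $|\widehat X_1(\xi)|\geq\beta/2$, and so
$$|(X_1+g)\setminus X_1|\geq\tfrac12n^2\,|\widehat X_1(\xi)|\,|1-e^{2\pi i\xi(g)/n}|\geq\beta rn.$$
Thus $o(n)$ terms enlarge $X_1$ by $\beta n^2/2$ elements. This can be done at most $2/\beta$ times. So we may assume that all characters with $|\widehat X_1(\xi)|\geq\beta$ are tight. There are at most $\beta^{-2}$ of them.

The normalized convolution $1_{X_1}*1_{X_2}*1_{X_3}$ is at least $\gamma^3=4\beta$ at some point $x_0$. By the Cauchy--Schwarz inequality and Parseval's identity, the characters with $|\widehat X_1(\xi)|<\beta$ contribute at most $\beta$ to its Fourier expansion at any point. Hence
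\begin{equation}\label{bohr}
x_0+h\in X_1+X_2+X_3\quad\mbox{whenever }\varphi(h)=o(n).
\end{equation}
As $x_0$ is a subsum of $R_1\bdot R_2\bdot R_3$, we have $\|\varphi(x_0)\|\leq(3\eta\max_{v\in F}\|v\|+o(1))n$. The unused terms have limit measure $(1-3\eta)w$ on $F$. So, if $\eta$ is small enough, there is a nontrivial sequence $W$ of unused terms with $|W|\leq\lambda n+o(n)$ and
$$\varphi(\sigma(W))\equiv np-\varphi(x_0)+o(n)\pmod n.$$
By \eqref{bohr}, $-\sigma(U\bdot W)\in X_1+X_2+X_3$. This yields a nontrivial zero-sum subsequence of length at most $(\lambda+9\eta+o(1))n$, contradicting \eqref{hyp} for small $\eta$.
\end{proof}

Call $S$ \emph{tame} if $\sum\|\varphi(g)\|=o(n)$ whenever the sum runs over $o(n)$ terms of $S$. We record that, for any character $\xi$ and any sequence $U$,
\begin{equation}\label{nojump}
\mbox{if $\xi(\sigma(U'))=o(n)$ for all $U'\mid U$, then }\sum_{g\text{ a term of }U}|\xi(g)|=o(n).
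\end{equation}
Indeed, the maximum $B$ of $|\xi(\sigma(U'))|$ is $o(n)$. When we add the values of one sign one at a time, the integer partial sums never exceed $B$ in absolute value, because $2B<n/2$.

We now determine the possibilities for $w$. When $\varphi$ is an isomorphism onto $(\Z/n\Z)^2$, we let $(e_1,e_2)$ be the basis of $G$ with coordinate map $\varphi=(x,y)$. This is the case whenever $\supp(w)$ contains a basis of $\Z^2$.

\begin{proposition}\label{prop-shape}
One of the following holds. In Items 2--5, $\varphi$ is a suitable basis of $\Lambda$ and is an isomorphism onto $(\Z/n\Z)^2$.
\begin{itemize}
\item[1.] Some character $y$ takes values in $\{0,1\}$ on all but $o(n)$ terms of $S$, and equals $1$ on at least $(1+\kappa-o(1))n$ terms. Moreover, either $\mu=0$, or else $\kappa=0$ and $y$ vanishes on $n-o(n)$ terms.
\item[2.] $\mu=0$, $0\notin\conv(\supp(w))$ and $w(1,0)>0$. The line $y=1$ has mass at least $1+\kappa$. The points of $\supp(w)$ off this line and different from $(1,0)$ have $y\leq0$ and total mass at most $\delta$.
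\item[3.] There is a frame $(e_1,e_2,u)$ with $u$ fixed such that the mass outside $\{(u,0),(0,1),(1,1)\}$ is less than $\kappa$, and $xe_1+ye_2$ has a type with fixed weight for each $(x,y)\in\supp(w)$.
\item[4.] $S$ is tame and $\delta=\kappa$. The numbers
$$t_1=w(2,0)+w(1,-1),\quad t_2=w(0,2)+w(-1,1),\quad t_3=w(2,1)+w(1,2)$$
have sum $\kappa$, and $w(1,0)=1-2t_1$, $w(0,1)=1-2t_2$ and $w(1,1)=2t_1+2t_2$.
\item[5.] $S$ is tame, $\delta=\kappa>0$ and $w(1,0)=1$. All other mass lies on the line $y=1$, with $w(1,1)\geq2\kappa$ and $w(-1,1)>\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
Call $w$ \emph{flat} if $0\leq y\leq1$ on $K$ for some nonzero integral linear form $y$. In that case, $y\geq0$ on $\supp(w)$, and the points with $y\geq1$ have mass at least $1+\kappa$ by Proposition \ref{prop-lattice}. Hence they all have $y=1$, and either $\mu=0$ or their mass is $1$. So Item 1 holds.

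By Proposition \ref{prop-hollow}, $w$ is flat if $\rho=1$. If $\rho=2$ and $K$ is unbounded, then every ray in a recession direction of $\overline K$ that starts in the interior of $K$ stays there. This direction is rational, by Kronecker's theorem, and no lattice line parallel to it meets the interior. So $w$ is again flat. We may thus assume that $w$ is not flat, that $\rho=2$, and that $K$ is bounded. Then $w$ has finite first moment.

The order $N$ of $\ker\varphi$ is fixed. So for each $v\in\supp(w)$, the mass $w(v)$ is the sum of the limits $\lim\vp_g(S)/n$ over at most $N$ elements $g$ with $\varphi(g)=v$. If a nontrivial nonnegative integral combination of points of $\supp(w)$ vanished, then $N$ times this combination would give a zero-sum subsequence of bounded length. Hence
\begin{equation}\label{pointed}
0\notin\conv(\supp(w)).
\end{equation}

Put $A=\supp(w)\cup\{0\}$. Let $\Pi$ be the convex hull of $A$ if $\mu=0$, and the convex cone generated by $A$ if $\mu>0$. Let $M$ consist of the interior lattice points of $\Pi$, together with all $p\neq0$ that are both a convex combination and an integral affine combination of $A\cap\ell$ for some supporting line $\ell$ of $\Pi$. Note that $\supp(w)\subseteq M$.

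\subsection*{Claim A} If $p\in M$ and $\tau>1$, then $\tau p\notin K_\tau(w)$. If moreover $p$ is interior to $\Pi$, then $\tau p\notin K_{\tau+\mu}(w)$.

Suppose that $p$ is interior and that $\tau p=\sigma(\nu)$ with $\nu\leq w$ and $|\nu|\leq\tau+\mu$. Every point near $p$ equals $\sigma(\nu')$ for a measure $\nu'$ of bounded mass on a fixed finite subset of $\supp(w)$, where $|\nu'|\leq1$ if $\mu=0$. For small $\eta>0$, the measures $(1-\eta)\nu/\tau+\eta\nu'$ show that $p$ is interior to $K$, contrary to Proposition \ref{prop-hollow}.

Now let $p$ arise from a supporting line $\ell$, and suppose $\tau p\in K_\tau(w)$. Then $p$ is the barycenter of a probability measure $\pi$ on $A$ with $\pi\leq w/\tau$ away from the origin. This measure is carried by $\ell$. Either $\pi=[p]$, or $\pi$ has mass on both sides of $p$. After a small perturbation preserving the barycenter, we may therefore assume that $\supp(\pi)$ is finite, that $p$ is an integral affine combination of it, and that $\pi<w$ on $\supp(\pi)\setminus\{0\}$.

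We thus obtain finitely many $g_i\in G$ with $\varphi(g_i)$ fixed, together with fixed reals $\pi_i>0$ and integers $a_i$, such that
$$\sum\pi_i=\sum a_i=1,\qquad\sum\pi_i\varphi(g_i)=\sum a_i\varphi(g_i)=p,$$
and $\pi_i<\lim\vp_{g_i}(S)/n$ unless $g_i=0$. The vector $(\pi_i-a_i)$ lies in the real span of the lattice of integer vectors $(r_i)$ with $\sum r_i=0$ and $\sum r_i\varphi(g_i)=0$. So we can choose $(r_i)$ in this lattice with $n_i:=na_i+Nr_i=n\pi_i+O(1)$. Then $\sum n_i=n$ and $\sum n_ig_i=0$. Discarding the zero terms gives $0\in\Sigma_{\leq n}(S)$, a contradiction. This proves Claim A.

\subsection*{Claim B} $\kappa>0$.

Suppose $\kappa=0$, so that $\mu=1$ and $|w|=2=1+\mu$. We begin with an observation. Let $\pi+\nu\preceq w$, where $\sigma(\pi)=(1,0)$, $|\nu|\geq1$, $y\geq1$ on $\supp(\nu)$, and $\nu$ is not carried by a single ray. Then $|\nu|=1$ and $y=1$ on $\supp(\nu)$. For otherwise the line $y=1$ meets the interior of $K_2(\nu)$, and hence meets the interior of $K$ in a segment of length greater than $1$.

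Suppose some ray from the origin has mass $1$, say the ray through $(1,0)$. By \eqref{pointed} and Claim A, the remaining mass lies on one side of it. By the observation, either $w$ is flat or the remaining mass lies on a second ray. In the latter case, $K$ is the parallelogram spanned by $\alpha v$ and $\alpha'v'$, where $v,v'$ are primitive and $\alpha,\alpha'\geq1$. Since it has no interior lattice point, $(v,v')$ is a basis and $\min\{\alpha,\alpha'\}=1$. So $w$ is again flat. Therefore every ray has mass less than $1$.

Let $\bar w\preceq w$ be obtained by moving the mass of each ray to its primitive vector. Apply Lemma \ref{lem-reduce} to $\bar w$, using the set of all nonzero lattice points. The atoms of the resulting measure are primitive, and one of them has mass at least $1$. Indeed, otherwise there are three atoms, which we may take to be $(1,0)$, $(0,1)$ and $(1,1)$. Any two of them then have total mass greater than $1$, contradicting Claim A for $p=(1,1)$.

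So we may assume that $(1,0)=\sigma(\pi)$ with $\pi\leq\bar w$ and $|\pi|\leq1$. Put $\nu=\bar w-\pi$. As $\pi$ cannot be carried by one ray, $(1,0)$ is interior to $\Pi$. It is not interior to $K_2(\bar w)$, so some nonzero linear form $\xi$ attains its maximum on $K_2(\bar w)$ there. Then $\xi(1,0)>0$, $\xi\geq0$ on $\supp(\pi)$, and $\xi\leq0$ on $\supp(\nu)$. By \eqref{pointed}, $\nu$ lies strictly on one side of the $x$-axis, say $y\geq1$. The observation gives $|\nu|=|\pi|=1$ and $y=1$ on $\supp(\nu)$. After a shear, the rightmost point of $\supp(\nu)$ is $(1,1)$, and $\supp(\nu)$ has another point $(x',1)$ with $x'\leq0$.

Let $(x,y)\in\supp(\pi)$. If $y\geq1$, then $\xi(x,y)\geq0\geq\xi(1,1)$ gives $x\geq y$. If $y\leq0$, then \eqref{pointed} gives $x>x'y\geq0$. Since $x$ has mean $1$ under $\pi$, we conclude that $x=1$ and $y\leq1$ throughout $\supp(\pi)$. As $y$ takes both signs there, it follows that $\pi(1,1)>0$ and $x'=0$. So $\nu=\beta[(0,1)]+(1-\beta)[(1,1)]$ with $0<\beta<1$. Now the measure
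$$\nu+\beta\pi+(1-\beta)\pi(1,1)\,[(1,1)]\leq\bar w$$
has sum $\tau(1,1)$ with $\tau>1$, contrary to Claim A. This proves Claim B.

\smallskip

Let $w'$ be given by Lemma \ref{lem-reduce} applied to $w$ and $M$. Its atoms have mass at most $1$ by Claim A, so there are three of them. With the origin, they form a quadrilateral lying between two adjacent lattice lines. We may thus take them to be
$$v_1=(u,0),\qquad v_2=(0,1),\qquad v_3=(u',1),\qquad\mbox{where }u,u'\geq1.$$
If $u\geq2$, then $(1,0)\notin M$. In that case, $y\geq0$ on $\supp(w)$, and $u\mid x$ for its points with $y=0$. If $u'\geq2$, then $(1,1)\notin M$. In that case, $\mu=0$, $y\leq1$ on $\supp(w)$, and $u'\mid x$ for its points with $y=1$. Since $w$ is not flat, $u=1$ or $u'=1$.

By \eqref{pointed}, the points $v=(x,y)$ of $\supp(w+w')$ fall into three disjoint classes, on which we define integers $q$ and $s$ as follows:
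$$\begin{array}{llll}
V_1:\ y\leq0,&q=-y,&s=(x+qu')/u,&v+qv_3=sv_1;\\
V_2:\ x\leq0,&q=-x/u',&s=y+q,&v+qv_3=sv_2;\\
V_3:\ x,y\geq1,&q=0,&s=(x+u(y-1))/u',&v+(y-1)v_1+(s-y)v_2=sv_3.
\end{array}$$
We have $s\geq q+1$ everywhere and $s\geq y$ on $V_3$, and $s=1$ only at $v_1,v_2,v_3$.

For $0\leq\theta\leq1$, consider $\omega=(1-\theta)w'+\theta w\preceq w$. The quantities
$$\Phi_i=\int_{V_i}s\,d\omega,\qquad Q=\int q\,d\omega,\qquad t_i=\omega(V_i\setminus\{v_i\})$$
are affine functions of $\theta$. Let $\theta^*\leq1$ be maximal such that
\begin{equation}\label{range}
Q\leq\omega(v_3)\quad\mbox{and}\quad t_1+t_2\leq\kappa.
\end{equation}
Both inequalities are strict at $\theta=0$. So $\theta^*>0$, and they are strict for all $\theta<\theta^*$.

\subsection*{Claim C} For $\theta\leq\theta^*$, we have $\Phi_1\leq1$, $\Phi_2\leq1$ and $\Phi_3\leq1-u\mu$.

For $i=1,2$, the measure $\omega|_{V_i}+(\int_{V_i}q\,d\omega)[v_3]\leq\omega$ has sum $\Phi_iv_i$ and mass at most $\Phi_i$. So $\Phi_i\leq1$ by Claim A. It follows that $\omega(V_3)+\omega(v_i)\geq1+\kappa-t_i$ for $i=1,2$.

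For $0\leq\mu'\leq\mu$, put $\tau=\Phi_3+u\mu'$ and
$$\nu=\omega|_{V_3}+\Big(\mu'+\int_{V_3}(y-1)\,d\omega\Big)[v_1]+\Big(\tau-\int_{V_3}y\,d\omega\Big)[v_2].$$
Since $u'=1$ when $\mu>0$, we have $\sigma(\nu)=\tau v_3$ and $|\nu|=\tau+\mu'$. Both coefficients lie between $0$ and $\tau-\omega(V_3)$. Hence
\begin{equation}\label{fits}
\nu\leq\omega\quad\mbox{whenever }\tau\leq1+\kappa-t_1-t_2.
\end{equation}
If the third inequality fails, then it fails at some $\theta_1<\theta^*$. For $0\leq\theta\leq\theta_1$ and $0\leq\mu'\leq\mu$, the function $\tau$ takes the value $w'(v_3)\leq1$ and a value greater than $1$, while $\kappa-t_1-t_2$ is bounded away from zero. So \eqref{fits} applies with some $\tau>1$. This contradicts Claim A, as $v_3$ is interior to $\Pi$ when $\mu>0$. Claim C follows.

\smallskip

Now take $\theta=\theta^*$. Claim C gives
\begin{gather}
t_1+t_2+t_3\leq\int(s-1)\,d\omega\leq\delta-(u-1)\mu\leq\kappa,\label{chain}\\
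\omega(v_3)+t_3=2+\kappa-\omega(V_1\cup V_2)\geq\kappa+Q.\label{middle}
\end{gather}

Suppose $t_1+t_2+t_3<\kappa$. By \eqref{middle}, both inequalities in \eqref{range} are strict. So $\theta^*=1$, $\omega=w$ and $w(v_3)>0$. For $i=1,2$, Claim C gives $w(V_i)\geq1-\delta>\frac12$, and so $w(v_i)\geq2w(V_i)-\Phi_i>0$. Thus $\varphi$ is an isomorphism. If $u'\geq2$, then Item 2 holds. If $u'=1$, then Item 3 holds provided $\gcd(u,n)=1$. This is true because, for $u\geq2$, more than $n/2$ terms of $S$ lie in $\langle ue_1\rangle$.

Finally, suppose that equality holds throughout \eqref{chain}. Then $\delta=\kappa$ and $\mu=1-2\kappa>0$, so $u=u'=1$. Also $\Phi_1=\Phi_2=1$, $\Phi_3=2\kappa$, and $s\leq2$ on $\supp(w)$. The measures in the proof of Claim C, with $\mu'=\mu$, show that $K$ contains $v_1$, $v_2$ and $v_3$, and hence the unit square. Any two atoms of $w'$ have total mass greater than $1$, so $K$ also has a point with $x>1$ and a point with $y>1$. Thus the interior of $K$ meets every nonzero class of $\R^2/\Z^2$. By Proposition \ref{prop-hollow} and \eqref{nojump}, $S$ is tame. If $\theta^*=1$, then Item 4 holds.

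So let $\theta^*<1$. Then $0<\omega(v_3)=2(t_1+t_2)$ and $Q\leq t_1+t_2$. The maximality of $\theta^*$ therefore gives $t_1+t_2=\kappa$ and $t_3=0$. By \eqref{fits}, the measure $2\kappa[v_3]+\mu[v_1]+\mu[v_2]$ is at most $\omega$. It has sum $v_3$ and mass $1+\mu$. If $(2,0)$ or $(0,2)$ were in $\supp(w)$, we could use it to lower this mass while keeping the sum. A convex combination with a submeasure of $w'$ of sum $(1+\kappa)v_3$ would then contradict Claim A. By \eqref{pointed} and symmetry, we may thus assume that $\supp(w)\subseteq\{v_1,v_2,v_3,(-1,1)\}$.

Now $\omega(v_1)=1$ and $w'(v_1),w(v_1)\leq1$ give $w(v_1)=1$. Likewise, $\omega(v_3)=2\kappa$ and $w'(v_3)\leq2\kappa$ (Claim C at $\theta=0$) give $w(v_3)\geq2\kappa$. Lastly, $w(-1,1)=\kappa/\theta^*>\kappa$. So Item 5 holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We derive a contradiction in each case of Proposition \ref{prop-shape}, usually by showing that $S$ is smooth. For a sequence $U$, we write $x(U)$ and $y(U)$ for the sums of the integer coordinates of its terms.

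Let $V\mid S$ with $|V|=k-1$. Since $\mathsf D(G)=2n-1$, there is a nontrivial zero-sum subsequence $Z_V\mid S\bdot V^{[-1]}$, and $|Z_V|\leq2n-1$. As $k+d\leq2k-2$, exchanging $W$ for $V'$ shows that
\begin{equation}\label{exchange}
|W|-|V'|<2k-2\quad\mbox{if $W\mid Z_V$, $V'\mid V$ is nontrivial and $\sigma(W)=\sigma(V')$}.
\end{equation}

\subsection*{CASE 1} Item 3 holds.

In the notation of Lemma \ref{lem-local}, we have $k-t\to\infty$. So $c-b\geq k-t\geq u$, and all but $o(n)$ terms are light. Since $\frac n2-d\geq\varepsilon n$, the lemma shows that $S$ is smooth.

\subsection*{CASE 2} Item 2 holds, or Item 1 holds with $\mu=0$.

Here $\kappa=1-\delta>\frac12$. Let $L$ consist of the terms with $y=1$, so that $|L|\geq(1+\kappa-o(1))n$. Under Item 2, let $f_1$ be the element with $\varphi(f_1)=(1,0)$. Under Item 1, the Erd\H os--Ginzburg--Ziv theorem gives $|L|\leq2n-2$, so at least $(\kappa-o(1))n$ terms lie in the cyclic group $\ker y$. We then let $f_1$ be the generator given by Theorem \ref{thm-SC}.1. In both cases, the sequence $T$ of terms outside $L$ and different from $f_1$ has $|T|\leq(\delta+o(1))n$.

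Theorem \ref{thm-SC}.2 gives a new basis $(e_1,e_2)$, with $\langle e_1\rangle=\ker y$, in which $L$ is as in Lemma \ref{lem-split}. Replacing this basis by $(-e_1,e_1+e_2)$ if necessary, we have $f_1=ue_1$ with $1\leq u\leq n/2$. In this frame, put
$$S'=S\bdot L^{[-1]}\bdot f_2^{[s_2]}\bdot f_3^{[s_3]}.$$
By Lemma \ref{lem-split}, $S'$ satisfies the zero-sum hypothesis of Lemma \ref{lem-local}, with the same $m$ and with parameters $k'\geq k$ and $d'\leq d$. For $S'$, we have $c-b\geq|L|-n+1\geq u$ and $\Delta\geq k'-|T|\geq(\kappa-\delta-o(1))n$.

All but $o(n)$ terms of $T$ are light. Under Item 1, this follows from the bound $\sum s_i\leq n-1$ in Theorem \ref{thm-SC}.1. Under Item 2, Lemma \ref{lem-split} shows that $\varphi(f_2),\varphi(f_3)\in\supp(w)$. If $v\in\supp(w)$ has second coordinate $-q\leq0$, then $v+q\varphi(f_2)$ and $v+q\varphi(f_3)$ are positive multiples of $(1,0)$ whose coefficients differ by at least $q$. The larger one, which comes from $f_3$ if $u=1$, exhibits type $1$ with a fixed weight.

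Thus $S'$ is smooth by Lemma \ref{lem-local}. Give each term $xe_1+e_2$ of $L$ type $2$ and weight $1-x$ if $x\leq0$, and type $3$ and weight $x$ otherwise. The total weights for $S$ are then those for $S'$, so $S$ is smooth.

\subsection*{CASE 3} Item 4 holds.

We use the frame with $u=1$, and note that $\mu=1-2\kappa>0$. By tameness, every term has coordinates $o(n)$. So no term has $x,y\leq0$, as it would form a zero-sum of length $o(n)$ with copies of $e_1$ and $e_2$. Hence
$$S=f_1^{[n-1-a]}\bdot f_2^{[n-1-b]}\bdot f_3^{[c]}\bdot T_1\bdot T_2\bdot T_3,$$
where $T_1$, $T_2$ and $T_3$ consist of the terms other than the $f_i$ with $y\leq0$, with $x\leq0$, and with $x,y\geq1$, respectively. These terms have weights $s=x-y$, $y-x$ and $x+y-1$. By Item 4, $T_i$ has length $t_in+o(n)$ and total weight $2t_in+o(n)$, while $c=2(t_1+t_2)n+o(n)$.

Put $Q_1=-y(T_1)$, $Q_2=-x(T_2)$ and $q_i=\min\{Q_i,c\}$, so that $Q_i-q_i=o(n)$. If $X=x(T_1)+q_1$ exceeded $a$, then $T_1\bdot f_3^{[q_1]}\bdot f_2^{[Q_1-q_1]}\bdot f_1^{[n-X]}$ would be a zero-sum subsequence of length at most $n+o(n)$. By this and symmetry,
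\begin{equation}\label{ab}
x(T_1)+q_1\leq a\quad\mbox{and}\quad y(T_2)+q_2\leq b.
\end{equation}
Therefore
\begin{equation}\label{count}
c+|T_3|=k+(a-|T_1|)+(b-|T_2|)\geq k+q_1+q_2.
\end{equation}

Suppose $q_1=c$ or $q_2=c$. Then $|T_3|\geq k$, so $t_1=t_2=0$. Choose $V\mid T_3$ with $|V|=k-1$. Then $x(Z_V),y(Z_V)\in\{0,n\}$. Neither is $0$, as that would give $|Z_V|\leq n+o(n)$. The sum of $|x|$ over the terms of $S$ other than $f_1$ is at most $2\kappa n+o(n)<n$. So $Z_V$ contains at least $x(V)$ copies of $f_1$, and likewise at least $y(V)$ copies of $f_2$. Since $x(V)+y(V)\geq3|V|$, this contradicts \eqref{exchange}.

Hence $q_i=Q_i$, and \eqref{ab} says that $T_1$ and $T_2$ have total weights at most $a$ and $b$. For $i=1,2$, obtain $T_i'$ from $T_i$ by deleting $\min\{k-1,|T_i|\}$ terms, so that $|T_i'|=o(n)$. Let $U=f_3^{[c]}\bdot T_3\bdot T_1'\bdot T_2'$. By \eqref{ab} and \eqref{count},
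$$x(U)\geq c+|T_3|+|T_1'|-Q_2>a,$$
and similarly $y(U)>b$. Both are at most $2\kappa n+o(n)<n$. So $U\bdot f_1^{[n-x(U)]}\bdot f_2^{[n-y(U)]}$ is a zero-sum subsequence, whence $x(U)+y(U)-|U|\leq k+d$.

On the other hand, $x+y-1\geq2$ on $T_3$, and $x+y-1\geq-(s-1)$ on $T_1\bdot T_2$. Moreover, \eqref{count} gives $c+|T_3|\geq k+\sum_{T_1\bdot T_2}(s-1)$. Since each deleted term has $s\geq2$, we obtain
$$|T_3|+\min\{k-1,|T_1|\}+\min\{k-1,|T_2|\}\leq d.$$
As $d<k-1$, it follows that $|T_1|+|T_2|+|T_3|\leq d$. Now Lemma \ref{lem-local} applies, every term being light because $\Delta\geq m$. Thus $S$ is smooth.

\subsection*{CASE 4} Item 5 holds.

Again $\mu>0$. Take $V=(e_1+e_2)^{[k-1]}$. By tameness, $y(Z_V)\in\{0,n\}$, and the value $0$ would give $|Z_V|\leq n+o(n)$. So $Z_V$ contains all but $o(n)$ of the $n+o(n)$ terms of $S\bdot V^{[-1]}$ with $y=1$. In particular, it contains $k-1$ copies of $e_2-e_1$. We repeatedly replace $(e_2-e_1)\bdot e_1^{[2]}$ by a term of $V$. Two copies of $e_1$ are always available, since the current zero-sum has length greater than $n+m$ and has only $n+o(n)$ other terms. After $k-1$ steps, we contradict \eqref{exchange}.

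\subsection*{CASE 5} Item 1 holds with $\kappa=0$.

We show that Item 4 also holds, so that CASE 3 applies. Every nontrivial zero-sum subsequence now omits fewer than $3k=o(n)$ terms of $S$. By Theorem \ref{thm-SC}.1, there is a basis $(e_1,e_2)$ such that $\vp_{e_1}(S)=n-1-a$ with $a=o(n)$, and the sequence $L$ of terms from $e_2+\langle e_1\rangle$ has length $n+o(n)$. In this case, $x$ and $y$ denote the coordinates in the current basis.

\smallskip
\emph{Step 1. We can choose $e_2$ so that at most $5k$ terms of $L$ differ from $e_2$ and $e_1+e_2$.}

Given a term $h$ of $L$, choose $V$ containing $h$. If $g$ is a term of both $L$ and $Z_V$, and $h=g+je_1$ with $j\in[0,n-1]$, then \eqref{exchange} gives $j<2k$ or $j>\vp_{e_1}(Z_V)=n-o(n)$. Any two terms $h$ admit a common $g$. So we may write $L=\prod^\bullet_i(x_ie_1+e_2)$ with $\max|x_i|=o(n)$.

Now let $V$ consist of $k-1$ terms of $L$ with the largest $x_i$, and shift $e_2$ so that the least of these $x_i$ is $1$. Suppose $Z_V$ contains $k-1$ terms of $L$ with $x_i\leq-1$. Pair them with the terms of $V$, and take as few pairs as possible whose differences have sum $j\geq2k-2$. Then $j=o(n)$, so $e_1^{[j]}\mid Z_V$, contrary to \eqref{exchange}. Thus fewer than $4k$ terms have $x_i\leq-1$, and fewer than $k$ have $x_i\geq2$.

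\smallskip
Let $E$ consist of the $o(n)$ terms of $S$ other than $e_1$, $e_2$ and $e_1+e_2$, and let $\beta=\lim\vp_{e_1+e_2}(S)/n$.

\smallskip
\emph{Step 2. We may assume that $\sum_E|y|=o(n)$.}

Let $P\subseteq\R^2$ be the sum of the segments joining the origin to $(1,0)$, $(0,1-\beta)$ and $(\beta,\beta)$. For $U\mid S$ with $|U|=o(n)$, let $z(U)\in\R^2/\Z^2$ be the limit of $(x(U),y(U))/n$. Then $-z(U)$ is not represented by an interior point of $P$. Otherwise, copies of $e_1$, $e_2$ and $e_1+e_2$ would complete $U$ to a zero-sum omitting a positive proportion of $S$.

If $0<\beta<1$, then every horizontal chord of $P$ at a height strictly between $0$ and $1$ is longer than $1$. So the second coordinate of $z(U)$ always vanishes, and \eqref{nojump} applies.

If $\beta\in\{0,1\}$, let $e'$ be the term of $L$ with multiplicity $n-o(n)$. In the basis $(e_1,e')$, every $z(U)$ has a vanishing coordinate. The same coordinate vanishes for all $U$. To see this, suppose $z(U_1)=(z_1,0)$ and $z(U_2)=(0,z_2)$ are nonzero, and let $U_0$ be the common part of $U_1$ and $U_2$. Considering $U_0$, $U_1\bdot U_0^{[-1]}$ and $U_2\bdot U_0^{[-1]}$ gives $z(U_0)=0$. But then $z(U_1\bdot U_2\bdot U_0^{[-1]})=(z_1,z_2)$, which is impossible. So \eqref{nojump} applies after, if necessary, interchanging $e_1$ and $e'$ and repeating Step 1.

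\smallskip
\emph{Step 3. We have $\sum_E|x|=o(n)$ and $\beta\in\{0,1\}$.}

Write $E=E_-\bdot E_+$, according as $y\leq0$ or $y\geq1$. Let $e'$ be the more frequent of $e_2$ and $e_1+e_2$. Every nontrivial $U\mid E_-$ has $\sigma(U)-y(U)e'\in\{e_1,2e_1,\ldots,ae_1\}$, since otherwise there is a zero-sum of length at most $n+o(n)$. As $2a<n$, the coefficients belonging to the single terms have sum at most $a$. Hence $|E_-|\leq a$ and $\sum_{E_-}|x|=o(n)$.

Let $p=\vp_{e_2}(S)+\vp_{e_1+e_2}(S)$. Then $p+|E_+|\geq n+k-1$, and so
$$Y:=p+y(E_+)-n\geq k-1+\sum_{E_+}(y-1).$$
Note that $Y=o(n)$. Let $U\mid E_+$ with $y(U)\leq Y$. Then $E_+\bdot U^{[-1]}$, together with all but $Y-y(U)$ of these $p$ terms, has length at most $n$ and sum $je_1$ for some $j\in[1,n]$. By \eqref{hyp}, $j\leq\max\{a,k+d\}$. Thus
\begin{equation}\label{small}
x(E_+)-x(U)+\beta n\equiv o(n)\pmod n.
\end{equation}
Comparing with the trivial sequence gives $x(U)\equiv o(n)\pmod n$. Each term of $E_+$ has $y\leq Y$, and Step 1 gives $y(E_+)\leq5k+2\sum_{E_+}(y-1)\leq10Y$. So every subsequence of $E_+$ splits into at most $21$ parts $U$ with $y(U)\leq Y$. Now \eqref{nojump} gives $\sum_{E_+}|x|=o(n)$, and \eqref{small} gives $\beta\in\{0,1\}$.

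\smallskip
It follows that the coordinates in the basis $(e_1,e')$ form a basis of $\Lambda$, for which $S$ is tame and $w=[(1,0)]+[(0,1)]$. This is Item 4 with $t_1=t_2=t_3=0$, which completes CASE 5.

\smallskip
We conclude that $S$ is smooth for all large $n$. Let $T$ consist of its terms other than $f_1,f_2,f_3$. Then \eqref{excess} gives $|T|+(u-1)m\leq d$. Smoothness also gives $a,b\geq0$ and $c\leq n-1-m=k+d$. The remaining inequalities follow from $c+|T|=a+b+k$.
\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor-iff}]
Suppose Items 1 and 2 hold. By Item 2, a nontrivial zero-sum subsequence has $X,Y\geq n$. By Item 1, its length is then at least $2n-k-d$.

Conversely, assume \eqref{hyp}. We have $d<m$ and $3d<n$. So the proof of Theorem \ref{thm-main}, with $\varepsilon=\frac16$, shows that $S$ is smooth, and \eqref{excess} forces $u=1$. The types provide integer coordinates for all terms, and we define $T_i$ and $Q_i$ as in CASE 3. Then $T_1$, $T_2$ and $f_3^{[c]}\bdot T_3$ have total weights at most $a$, $b$ and $k+d$. Moreover, $Q_1,Q_2\leq d$, $a+b\leq2d$ and $c>a+b$.

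For Item 2, it suffices by symmetry to consider a nontrivial $W\mid S$ with $y(W)\leq0$. Let $U$ be obtained from $W$ by deleting all copies of $f_1$ and $f_2$. We may assume that $U$ is nontrivial. Put $X=x(U)$ and $Y=-y(U)\in[0,d]$. The terms of $U$ with $y\geq1$ have $y$-sum at most $Q_1-Y$. Hence $|U|+Y\leq|T_1|+Q_1\leq a$ and
$$-d\leq X\leq x(T_1)+Q_1+\sum_{T_3}(s-1)\leq2d.$$
If $X\leq0$ or $X>a$, then copies of $f_1$ complete $U\bdot f_2^{[Y]}$ to a zero-sum of length at most $n$. So $X\in[1,a]$, and $x(W)\in[1,n-1]$.

For Item 1, start with $U=f_3^{[c]}\bdot T_3$, which satisfies $x(U)+y(U)-|U|\leq k+d$. Adjoin the terms of $T_1\bdot T_2$ with $x+y\geq2$ one at a time. Throughout, $x(U)\geq c-Q_2>a$, and similarly $y(U)>b$. Also, $|U|-y(U)$ is at most the sum of $s-1$ over the terms adjoined so far. So, if the inequality holds before a step, then \eqref{excess} gives $x(U)\leq k+2d+1<n$ after it, and likewise $y(U)<n$. The zero-sum subsequence $U\bdot f_1^{[n-x(U)]}\bdot f_2^{[n-y(U)]}$ then shows that the inequality persists. At the end, it is Item 1. The last assertion of the corollary follows from \eqref{excess}.
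\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-eta}]
By \eqref{WZ}, we have $d\geq0$. Apply Theorem \ref{thm-main} with $k=n-1-d$.
\end{proof}

\end{document}
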